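# Two prices earn three-fifths of welfare: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Li and Wu proved that a seller who controls what a unit-demand buyer learns can earn three-fifths of the optimal welfare with two posted prices, for any number of arbitrarily correlated products. Their proof passes through a variational problem and ends by checking the signs of 2,310 Bernstein coefficients. We prove the full theorem using linear programming duality, one pooling construction and one change of variables. Every step can be checked by hand.

## 1. The theorem

A seller has $m$ products, and a buyer wants at most one. The buyer's values $v\in\mathbb R_+^m$ have an arbitrary, commonly known distribution with
$$W=\mathbb E\big[\max_j v_j\big]<\infty .$$
The seller commits to a price for each product and to a signal about $v$. The buyer observes the signal but not $v$. He buys a product that maximizes posterior mean value minus price, or buys nothing and gets zero.

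As in [1], the seller may choose among the buyer's optimal responses. We always take the most expensive one. Section 6 shows that this convention is not needed.

Let $i^*(v)$ be the buyer's favorite product, with ties broken by a fixed rule. A *coarse horizontal disclosure* is a signal that is a random set of products containing $i^*(v)$, whose distribution depends on $v$ only through $i^*(v)$. We call a price vector together with such a signal a *design*.

**Theorem.** *For every $m$ and every distribution with $W<\infty$, some design with at most two distinct prices has expected revenue at least $0.601\,W\ge\frac35W$.*

No individually rational mechanism earns more than the optimal welfare $W$. Hence the design also earns three-fifths of the optimal revenue over all signals and all lottery mechanisms.

### Previous results

When the buyer knows his values, Hart and Nisan [2] showed that no menu of bounded size guarantees a positive fraction of the optimal revenue. When the seller designs the information, Cai, Li and Wu [1] proved the following.

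- One price guarantees $W/2$, and this is tight (their Theorem 1).
- Two prices guarantee $3W/5$ (their Theorem 2, the main result reproved here).
- No mechanism guarantees more than $2W/3$.

To my knowledge, $3/5$ is the best previous constant and theirs is the only previous proof.

That proof derives a revenue bound for a family of two-price designs and turns it into a differential inequality. It reduces the resulting variational problem to profiles with four linear pieces, and then deforms one parameter to a boundary value. What remains is an inequality in three variables, verified through 2,310 Bernstein coefficients on eleven boxes. A final step converts the signals into a coarse horizontal disclosure.

### What is borrowed and what is new

The starting ideas come from [1]. These are the reduction to favorite products, signals that pool two states, and the use of the dual of uniform pricing to select the cheap products. The quantities $a,T,\beta,Y$ in Section 5 are adapted from that paper. None of its results is assumed.

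Two new ideas give the simplification.

1. **A better pooling rule (Lemma 2).** We dilute the expensive signals with the states that value the cheap products least. If these states are still tempted by a cheap product, we raise the cheap price. This removes an error term from the revenue bound of [1] and makes *all* remaining probability available for cheap sales.
2. **A change of variables (Section 5, Step 3).** With the cleaner revenue bound, the two parts of welfare are bounded by integrals over the same variable. The inequality $\ln M\le M-1$ then combines them pointwise.

These replace the differential inequality, the variational problem, the deformation and the coefficient check. In addition, we write the linear program directly in terms of two-state signals, so no limiting argument or final conversion is needed. The small gain from $0.6$ to $0.601$ is a by-product.

## 2. States and pools

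Call each event $\{i^*(v)=i\}$ of positive probability *state $i$*. Let $\mu_i$ be its probability, and put
$$v^i=\mathbb E[v\mid i^*(v)=i],\qquad w_i=v^i_i=\max_j v^i_j .$$
A state thus has the same name as its favorite product. From now on, $\mathbb E$ denotes the average over states with weights $\mu_i$. In particular, $W=\mathbb E w$.

We describe a signal by dividing the masses $\mu_i$ among *pools*. The buyer learns the pool, and his posterior mean is the mass-weighted average of the vectors $v^i$ in it. To *reveal* some mass of state $i$ is to make it a pool of its own, labeled $\{i\}$.

Suppose each pool is labeled by a set containing all its states, and different pools have different labels. Then announcing the label is a coarse horizontal disclosure.

## 3. When one price fails

Let $H=\{h:w_h\ge1\}$ be the *high* states and $L=\{i:w_i<1\}$ the *low* states.

**Lemma 1.** *Suppose no design with all prices equal to $1$ sells with probability one. Then there are numbers $\eta_i\ge0$, one for each state, such that $\mathbb E\eta<1$, $\eta_h\ge w_h$ for all $h\in H$, and*
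$$v^h_i-1\le\frac{1-w_i}{1-\eta_i}\,(\eta_h-1)\qquad\text{for all }h\in H\text{ and all }i\in L\text{ with }\eta_i<1. \tag{1}$$

*Proof.* For $h\in H$ and $i\in L$, let
$$\kappa_{hi}=\max_j\frac{v^h_j-1}{1-v^i_j}.$$
The denominators lie in $(0,1]$, so taking $j=h$ gives $\kappa_{hi}\ge w_h-1\ge0$. In a pool with mass $y>0$ of state $h$ and mass $\kappa_{hi}y$ of state $i$, the maximizing product has posterior value $1$. This pool therefore buys at price $1$. Label it $\{h,i\}$.

Consider the feasible and bounded linear program
$$\max_{y\ge0}\ \sum_{h,i}\kappa_{hi}y_{hi}\quad\text{subject to}\quad\sum_{i}y_{hi}\le\mu_h\ \ (h\in H),\qquad\sum_{h}\kappa_{hi}y_{hi}\le\mu_i\ \ (i\in L).$$
If its value were $\mu(L)$, such pools would absorb all the low mass. Revealing the remaining high mass would then give a sale with probability one. So the value is less than $\mu(L)$.

An optimal dual solution therefore consists of numbers $\alpha_h\ge0$ and $\eta_i\ge0$, for $h\in H$ and $i\in L$, with
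$$\alpha_h\ge\kappa_{hi}(1-\eta_i),\qquad\sum_{h\in H}\mu_h\alpha_h+\sum_{i\in L}\mu_i\eta_i<\mu(L).$$
Put $\eta_h=1+\alpha_h$. The second inequality says $\mathbb E\eta<1$. The first gives (1), by taking $j=i$ in the definition of $\kappa_{hi}$.

Finally, the constraint of some $k\in L$ is slack at a primal optimum. Complementary slackness gives $\eta_k=0$. Hence $\eta_h\ge1+\kappa_{hk}\ge w_h$ for all $h\in H$. ∎

## 4. A design with two prices

In the next lemma, the products in $K$ are meant to be cheap, and the states in $S$ support sales at price $Q$. The number $n_h$ is a lower bound on the value of state $h$ net of what the buyer could gain from a cheap product. We write $t_+=\max\{t,0\}$.

**Lemma 2.** *Let $0<b\le Q$. Let $K$ and $S$ be disjoint sets of states with $w_i\ge b$ for all $i\in K$. For each state $i$, put $z_i=\max_{j\in K}v^i_j$, with $z_i=0$ if $K$ is empty. Suppose that numbers $n_h$ satisfy*
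$$Q\le n_h\le w_h-(z_h-b)_+\quad(h\in S),\qquad x:=\frac1Q\sum_{h\in S}\mu_hn_h\le1 .$$
*Then some design with at most two distinct prices earns at least*
$$Qx+\min\Big\{\sum_{i\in K}\mu_iw_i,\ b(1-x)\Big\}.$$

*Proof.* Collect mass $x-\mu(S)$ from the states outside $S$ in increasing order of $z$, splitting the last state if necessary. This is possible because $\mu(S)\le x\le1$. Call this mass the *filler*.

Let $p$ be the smallest number such that $p\ge b$ and $p\ge z_i$ for every state $i$ in the filler. Price the products in $K$ at $p$ and all other products at $Q$.

*Sales at price $Q$.* For each $h\in S$, form a pool of mass $\mu_hn_h/Q$ from all of state $h$ and some filler. These pools use exactly the filler. State $h$ has weight $\theta=Q/n_h$ in its pool. Since values are nonnegative, product $h$ gives the buyer utility at least
$$\theta w_h-Q=\theta(w_h-n_h)\ge\theta(z_h-b)_+\ge0 .$$
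Every filler state has $z\le p$, so a product in $K$ gives utility at most $\theta(z_h-p)\le\theta(z_h-b)_+$. Thus some product priced at $Q$ is an optimal choice, and these pools earn at least $Qx$.

*The remaining mass $1-x$.* There are two cases. In both, any purchase pays at least $b$.

- Suppose some filler state has $z\ge b$. Then $p$ is the largest $z$ in the filler, so every remaining state has $z\ge p$. Reveal the remaining mass. All of it buys, which earns at least $b(1-x)$.
- Otherwise $p=b$. The filler contains no state $i\in K$, because such a state has $z_i\ge w_i\ge b$. For each $i\in K$, start a pool with all of state $i$. Add remaining mass from outside $K$ until the pool has mass $\mu_iw_i/b$ or no such mass is left. Product $i$ has posterior value at least $b$ in this pool, so the pool buys. These pools have total mass $\min\{\sum_{i\in K}\mu_iw_i/b,\ 1-x\}$. Reveal any mass left over.

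This proves the revenue bound. Label each pool by the set of its states. Each pool built around a state of $S$ or $K$ is the only pool containing that state, and the other pools are distinct singletons. So the labels are distinct. ∎

## 5. Proof of the theorem

The case $W=0$ is trivial. Otherwise, rescale the values so that $W=1.663$. Since $0.601\cdot1.663<1$, it suffices to earn $1$. Suppose for a contradiction that every design with at most two prices earns less than $1$. Take $\eta$ from Lemma 1.

### Step 1. The revenue inequality

Define
$$a_i=\begin{cases}\dfrac{w_i-\eta_i}{1-\eta_i}&\text{if }w_i>\eta_i,\\[2mm]0&\text{otherwise,}\end{cases}\qquad\qquad T(b)=\mathbb E\big[a\,\mathbf 1_{a\ge b}\big].$$
A state with $w_i>\eta_i$ is low. Hence $0\le a_i\le w_i$ and $a_i<1$ for every state.

Let $\beta$ be the largest $b\in[\frac12,1)$ with $T(b)\ge b$, and let $\beta=\frac12$ if there is no such $b$. This is well defined because $T$ is left-continuous and vanishes near $1$. Define
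$$Y_i=\begin{cases}\eta_i-\dfrac{\eta_i-w_i}{\beta}&\text{if }i\in H,\\[2mm]0&\text{if }i\in L,\end{cases}\qquad\qquad r(q)=\mathbb E\big[Y\,\mathbf 1_{Y\ge q}\big]\quad(q>1).$$
Since $Y\le\eta$ and $\eta\ge0$, we have $0\le r(q)\le\mathbb E\eta<1$.

Fix $b\in[\beta,1)$ and $q>1$. We apply Lemma 2 with
$$K=\{a\ge b\}\subseteq L,\qquad S=\{Y\ge q\}\subseteq H,\qquad Q=bq,\qquad n_h=bY_h .$$
We have $w_i\ge a_i\ge b$ on $K$, and $x=r(q)/q<1$. For $h\in S$ and $i\in K$, inequality (1) gives
$$v^h_i\le1+(1-a_i)(\eta_h-1)\le1+(1-b)(\eta_h-1)=b+(1-b)\eta_h .$$
Therefore
$$w_h-(z_h-b)_+\ \ge\ b\eta_h-(\eta_h-w_h)\ \ge\ bY_h\ \ge\ Q,$$
where the middle inequality uses $b\ge\beta$ and $\eta_h\ge w_h$. So Lemma 2 applies, and our assumption yields
$$b\,r(q)+\min\Big\{T(b),\ b\Big(1-\frac{r(q)}q\Big)\Big\}<1\qquad(\beta\le b<1,\ q>1). \tag{2}$$

### Step 2. Welfare is bounded by two integrals

Since $\mathbb E\eta<1$,
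$$W-1\le\mathbb E\big[w-\beta-(1-\beta)\eta\big].$$
The expression in brackets has three forms.

- At a high state, it equals $\beta(Y-1)$.
- At a low state with $w>\eta$, it equals $(1-\eta)(a-\beta)\le(a-\beta)_+$.
- At any other low state, it is nonpositive, because $w\le\min\{1,\eta\}$.

Hence $W-1\le\beta\,\mathbb E(Y-1)_++\mathbb E(a-\beta)_+$. For real $X$ and $t>0$, we have $(X-t)_+=t\int_t^\infty X\mathbf 1_{X\ge s}\,ds/s^2$. Applying this to both terms gives
$$\frac{W-1}{\beta}\le\int_1^\infty r(q)\,\frac{dq}{q^2}+\int_\beta^1T(b)\,\frac{db}{b^2}. \tag{3}$$

### Step 3. A change of variables

The first integral in (3) is the integral of $dq\,d\rho/q^2$ over the region $\{q>1,\ 0<\rho<r(q)\}$. For fixed $\rho$, replace $q$ by
$$b=\frac1{1+\rho(1-1/q)},\qquad\text{so that}\qquad\frac{dq}{q^2}=\frac{|db|}{\rho\,b^2}.$$
This is the value of $b$ at which the bound of Step 1 would equal $1$ if everyone bought and $r(q)$ were $\rho$. The substitution is one-to-one. We claim that every point of the region satisfies
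$$\beta\le b<1,\qquad\frac{1-b}{b}<\rho<M(b):=\min\Big\{1,\frac{1-T(b)}b\Big\}. \tag{4}$$

Since $0<\rho<1$, we have $\frac12<b<1$ and $(1-b)/b=\rho(1-1/q)<\rho$. Put $b'=\max\{b,\beta\}$. Then
$$b'r(q)+b'\Big(1-\frac{r(q)}q\Big)\ \ge\ b\,\big(1+\rho(1-1/q)\big)=1 .$$
So the minimum in (2) at $(b',q)$ is not attained by its second term. This gives
$$T(b')<b'\qquad\text{and}\qquad b'r(q)+T(b')<1.$$
If $\beta>b$, then $\beta>\frac12$ and so $T(\beta)\ge\beta$, contradicting the first inequality. Thus $b'=b\ge\beta$, and the second inequality gives $\rho<(1-T(b))/b$. This proves (4).

For $\beta<b<1$, we have $b>\frac12$ and $T(b)<b$. The interval for $\rho$ in (4) is therefore nonempty. Integrating $d\rho/\rho$ over it gives
$$\int_1^\infty r(q)\,\frac{dq}{q^2}\le\int_\beta^1\Big(\ln M(b)+\ln\frac b{1-b}\Big)\frac{db}{b^2}.$$

By the definition of $M$, we have $T\le1-bM$. Since $0<M\le1$, we also have $\ln M\le M-1\le b(M-1)$. Adding these gives $T(b)+\ln M(b)\le1-b$. Thus (3) becomes
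$$\frac{W-1}\beta\le\int_\beta^1\Big(1-b+\ln\frac b{1-b}\Big)\frac{db}{b^2}. \tag{5}$$

### Step 4. One elementary integral

Substitute $s=(1-b)/b$, and put $P=(1-\beta)/\beta\in(0,1]$. Then (5) reads
$$(1+P)(W-1)\le\int_0^Pg(s)\,ds,\qquad g(s)=\frac s{1+s}-\ln s .$$
We have $\int_0^1g=2-\ln2$ and $g(1)=\frac12$. Because $(1+s)^2\ge4s$,
$$g'(s)=\frac1{(1+s)^2}-\frac1s\le-\frac3{4s}\le-\frac34\qquad(0<s\le1).$$
So $g(s)\ge\frac12+\frac34(1-s)$ on $(0,1]$. With $t=1-P$,
$$\int_P^1g\ \ge\ \frac t2+\frac{3t^2}8\ =\ \frac{2t}3-\frac1{54}+\frac38\Big(t-\frac29\Big)^2\ \ge\ \frac{2t}{3}-\frac1{54}.$$
It follows that
$$(1+P)(W-1)\le2-\ln2-\frac23(1-P)+\frac1{54}=\frac23(1+P)-\Big(\ln2-\frac{37}{54}\Big).$$
Finally, $\ln2>0.693$, $\frac{37}{54}<0.6852$ and $1+P\le2$. Hence
$$W<\frac53-0.0039<1.663,$$
which is the desired contradiction. ∎

## 6. Two remarks

**Tie-breaking does not matter.** For $W>0$, the proof gives revenue at least $W/1.663>0.601\,W$. Multiply all prices by $1-\varepsilon$, and fix a signal. Let $(V,\pi)$ be the posterior value and original price of the old choice. Let $(V',\pi')$ be those of any new optimal choice, with $(0,0)$ standing for no purchase. Adding
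$$V-\pi\ge V'-\pi'\qquad\text{and}\qquad V'-(1-\varepsilon)\pi'\ge V-(1-\varepsilon)\pi$$
gives $\pi'\ge\pi$. The new revenue is thus at least $1-\varepsilon$ times the old. For small $\varepsilon>0$, the theorem holds however the buyer breaks ties.

**The one-price theorem of [1] also follows.** For $W>0$, apply Lemma 2 with $S=\emptyset$, $b=Q=W/2$ and $K=\{w\ge W/2\}$. The filler is empty, so every price equals $W/2$. States outside $K$ contribute at most $W/2$ to $\mathbb Ew$, so $\sum_{i\in K}\mu_iw_i\ge W/2$. The design therefore earns $W/2$.

The example of [1] shows that this is tight even against optimal revenue. Let $v=(1/\varepsilon,1)$ with probability $\varepsilon$, and $v=(0,1)$ otherwise. Full disclosure with prices $(1/\varepsilon,1)$ earns $2-\varepsilon$. A common price of at most $1$ earns at most $1$. A higher common price sells only the first product, so it earns at most that product's mean value, which is $1$.
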